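\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\df}[1]{\textbf{\boldmath #1}}

\title[Decomposition into perfect snakes]
{Decomposition into perfect snake-in-the-box codes for rank modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For odd $n$, consider the directed Cayley graph of the alternating group in
which a step moves the entry in an odd position to the front. Its Hamiltonian
cycles are perfect snake-in-the-box codes for rank modulation, and Holroyd
proved that one exists whenever $n\geq7$. We prove that for all sufficiently
large odd $n$ the entire edge set can be partitioned into Hamiltonian cycles.
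The same holds if only the $m$ longest moves are allowed, for any $m\geq3$.
(For $m=2$, a theorem of Rankin excludes even one Hamiltonian cycle.)
\end{abstract}
\maketitle

\section{Introduction}

In rank modulation \cite{jiang}, a flash memory stores a permutation
$\pi=[\pi(1),\ldots,\pi(n)]$, which records the order of $n$ charges. The
basic operation raises one charge above all the others. It replaces $\pi$ by
$\pi\tau_k$, where $(\pi\rho)(i)=\pi(\rho(i))$ and
$$\tau_k:=[k,1,2,\ldots,k-1,k+1,\ldots,n].$$
Thus the entry in position $k$ moves to the front. A \df{snake} is a cyclic
sequence of distinct permutations, each obtained from its predecessor by such
an operation, no two of which differ by exchanging adjacent entries. The last
condition allows one error in the Kendall tau metric to be detected. A snake
has length at most $n!/2$, and is \df{perfect} if equality holds.

For odd $n$, let $\A_n$ be the \df{directed Cayley graph} of the alternating
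group $A_n$ with an edge from $\pi$ to $\pi\tau_k$, having \df{label} $k$, for
each $k=3,5,\ldots,n$. Any directed Hamiltonian cycle of $\A_n$ is a perfect
snake. Successively longer cycles of $\A_n$ were found by Yehezkeally and
Schwartz \cite{ys}, Horovitz and Etzion \cite{he}, and Zhang and Ge
\cite{zg}. Holroyd \cite{holroyd} then proved that $\A_n$ is Hamiltonian for
all odd $n\geq7$. (For even $n$, asymptotically optimal snakes are given in
\cite{ys2}.)

A Hamiltonian cycle uses just one of the $(n-1)/2$ edges leaving each vertex.
We show that all the other edges can be used as well. A \df{Hamiltonian
decomposition} of a directed graph is a partition of its edges into directed
Hamiltonian cycles.

\begin{thm}\label{main}
There exists $n_0$ such that for all odd $n\geq n_0$, the graph $\A_n$ has a
Hamiltonian decomposition. Thus its edges are partitioned by $(n-1)/2$ perfect
snakes. More generally, for every $3\leq m\leq(n-1)/2$, the directed Cayley
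graph of $A_n$ with the $m$ generators $\tau_n,\tau_{n-2},\ldots,\tau_{n-2m+2}$
has a Hamiltonian decomposition.
\end{thm}

The number of edge-disjoint cycles is clearly the largest possible. The
condition $m\geq3$ is also sharp: as observed in \cite{holroyd}, Rankin's
theorem \cite{rankin} shows that for $n\geq5$ no Hamiltonian cycle of $\A_n$
uses only two generators. Unlike Holroyd's theorem, ours requires $n$ to be
large; see Section~\ref{small}.

Hamiltonian decompositions are known for dense regular robust outexpanders, by
a theorem of K\"uhn and Osthus \cite{ko}, and for some abelian Cayley graphs
such as directed tori \cite{park3,park}. Approximate decompositions are known
for undirected pseudorandom graphs \cite{approx}. None of these results
applies to $\A_n$. Its degree is less than the logarithm of its order, and the
set of vertices with two given initial entries is no smaller than its
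out-neighborhood.

The proof is probabilistic. We split $\A_n$ into spanning subgraphs of degree
at most $5$, each assembled from copies of a fixed bipartite graph. In
Section~\ref{parity} we show that a suitable chain of these copies can connect
its inputs to its outputs arbitrarily, and independently for each of the
desired cycles. In Section~\ref{wiring} we plant many such chains in any graph
with enough expansion and no short returns, and use the local lemma to make
every cycle pass through one. Section~\ref{decomp} constructs the subgraphs.
The chains are a many-colored analogue of the linking structures built from
sorting networks in \cite{hyde,expanders}.

\section{A second parity barrier}\label{parity}

We regard a \df{cycle cover} (a spanning set of vertex-disjoint directed
cycles) as a permutation of the vertices. The edges with one label form an even
permutation of $A_n$, while a Hamiltonian cycle is odd for $n\geq5$. This is
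the obstacle overcome in \cite{holroyd}. For decompositions there is another.
Give each cover its own color. The natural modification is a \df{swap}, which
exchanges two colors along a cycle (of alternating orientation) that has only
those colors. A swap multiplies two covers by cycles of equal length, so it
preserves the product of all the signs. If the number of generators is odd,
swaps alone therefore cannot succeed. The same obstacle is met in
\cite{ko,park3}.

Fix $g\in\{3,4,5\}$ and let $b:=(2g-1)!/2$. Let $B_g$ be the bipartite graph on
two copies of $A_{2g-1}$, called \df{tails} and \df{heads}, with an edge
labelled $l$ from tail $y$ to head $y\tau_l$ for $l=1,3,\ldots,2g-1$. (Here
$\tau_1=\id$.) It is connected, since these $\tau_l$ generate $A_{2g-1}$.

A \df{band} is a set of labels $\{k,k+2,\ldots,k+2g-2\}$ of $\A_n$, and its
\df{window} is the interval of positions from $k$ to $k+2g-2$. Write a vertex
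as $[x,y,z]$, where the word $y$ occupies the window. The edge labelled $k+l-1$
leads to
$$[y'_1,x,y'_2,\ldots,y'_{2g-1},z],\qquad\text{where }y'=y\tau_l.$$
Hence the edges with labels in a band split into copies of $B_g$, one for each
$(x,z)$. We call these copies \df{cells}.

A \df{state} of $B_g$ is a proper edge coloring with colors $1,\ldots,g$. Each
color gives a bijection from tails to heads, so the set $\Omega$ of states is a
subset of the group $G:=\Sym(A_{2g-1})^g$. A state is \df{standard} if the
color of an edge depends only on its label. In a standard state all $g$
bijections have odd order, and so are even.

\begin{lemma}\label{signs}
For any set of two or three colors, there is a state in which precisely those
colors give odd bijections.
\end{lemma}

\begin{proof}
We may assume $g=3$, since for larger $g$ we can modify a standard state on one
copy of $B_3$.

For two colors we use the relation $(\tau_5\tau_3^{-1}\tau_5\tau_5)^2=\id$,
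which is the key construction of \cite{holroyd}. It gives a $12$-cycle in $B_3$
with tails
$$12345,\quad 12534,\quad 41253,\quad 34125,\quad 34512,\quad 23451.$$
Alternate edges have label $5$; of the others, two have label $3$ and four have
label $1$. The edges with labels $1$ and $3$ form disjoint hexagons, and the six
tails lie on different hexagons because they end in different pairs. Starting
from a standard state, swap the two hexagons containing the edges of label $3$.
The $12$-cycle now has only two colors, and we swap it also. The hexagon swaps
contribute $3$-cycles, and the last swap contributes a $6$-cycle to each of two
colors.

For three colors, map $y\in A_5$ to the ordered pair $ij$ of positions of the
symbols $1$ and $2$. This makes $B_3$ a regular threefold cover of a bipartite
multigraph on two copies of the $20$ pairs, in which $x$ is joined to $x$,
$\alpha x$ and $\beta x$. Here $\alpha=(1\,2\,3)$ and $\beta=(1\,2\,3\,4\,5)$
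act on both digits. Define permutations of the pairs by
\begin{align*}
\sigma_1&=(12\ 23\ 34\ 14\ 24\ 35\ 41\ 42\ 53\ 51)\,(21\ 32\ 43\ 54\ 15),\\
\sigma_2&=(31\ 42\ 43\ 41\ 52\ 53\ 14\ 25)\,(21\ 32\ 13),\\
\sigma_3&=(34\ 45\ 51\ 52\ 13\ 24)\,(12\ 23\ 31)\,(15\ 25\ 35).
\end{align*}
For each pair $x$, inspection shows that
$\{\sigma_1x,\sigma_2x,\sigma_3x\}=\{x,\alpha x,\beta x\}$ as multisets. So
these permutations properly color the multigraph, and the coloring lifts to
$B_3$. All three are odd. A cycle of length $t$ lifts to three cycles of length
$t$ or to one of length $3t$, so the lifts are odd too.
\end{proof}

Now take $q$ copies of $B_g$, and for each color $c$ join the heads of the
$i$th copy to the tails of the next according to a bijection $\psi_{i,c}$.
Write $\psi_i=(\psi_{i,1},\ldots,\psi_{i,g})\in G$. We call this arrangement a
\df{switchboard} if
$$\Omega\,\psi_{q-1}\,\Omega\cdots\Omega\,\psi_1\,\Omega=G.$$
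In other words, by choosing the states we can connect the first tails to the
last heads by any $g$ bijections, one for each color.

\begin{lemma}\label{board}
A switchboard exists.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the normal subgroup of $G$ generated by the ratios
$\omega'\omega^{-1}$ of states. For each $c$, some ratio has nontrivial $c$th
coordinate. Taking commutators with the $c$th factor of $G$ shows that $\Gamma$
meets this factor nontrivially, and so contains its alternating subgroup. The
sign patterns in Lemma~\ref{signs} generate $\{\pm1\}^g$, so $\Gamma=G$.

The sets $\gamma\Omega\omega^{-1}\gamma^{-1}$, for $\gamma\in G$ and
$\omega\in\Omega$, each contain the identity and together generate $G$. Hence
some finite product of them equals $G$. It has the form
$\psi_q\Omega\psi_{q-1}\cdots\psi_1\Omega\psi_0$, and we may cancel the two
outer factors.
\end{proof}

We will also need to know that the color of one edge forces no other.

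\begin{lemma}\label{force}
There exists $\theta<1$ with the following property. Choose a uniformly random
state, possibly conditioned on one edge $e$ having color $c_0$. Then an edge $f$
has color $c$ with probability at most $\theta$, unless $(f,c)=(e,c_0)$.
\end{lemma}

\begin{proof}
Without conditioning the probability is $1/g$. Otherwise it suffices to find a
state in which $e$ has color $c_0$ and $f$ does not have color $c$. Take a
standard state in which $e$ has color $c_0$, and suppose that $f$ has color $c$.
If $c\neq c_0$, interchange $c$ with a third color. If $c=c_0$, then $e$ and
$f$ have the same label $k$ and different tails. Let $y$ be the tail of $f$.
The cycle through $f$ with labels $k$ and $l$ has tails
$y\langle\tau_k\tau_l^{-1}\rangle$. Every nontrivial power of
$\tau_k\tau_l^{-1}$ moves precisely the positions between $k$ and $l$
inclusive, so at most one choice of $l$ gives a cycle containing $e$. Swap the
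cycle given by another choice.
\end{proof}

\section{Wiring}\label{wiring}

A directed graph is \df{built from $g$-cells} if its edges are partitioned into
cells, each a copy of $B_g$ directed from tails to heads, so that every vertex
is a tail of exactly one cell and a head of exactly one cell. All walks are
directed. Given an integer $H$, call a vertex $v$ \df{decisive} if, for every
vertex $u$, all walks from $u$ to $v$ with lengths in $[1,H]$ have the same
last edge.

\begin{prop}\label{general}
There is a constant $C$ such that the following holds. Let $D$ have $N$
vertices and be built from $g$-cells, where $g\in\{3,4,5\}$. Suppose that for
some integers $\lambda\geq C$ and $H\geq\lambda^C$:
\begin{enumerate}
\item[(a)] no walk of length at most $H$ has two steps in the same cell;
\item[(b)] every walk of length $\lambda$ contains an edge with a decisive head;
\item[(c)] $\log N\leq e^\lambda$, and at least $e^{-\lambda}|U|$ edges leave
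each set $U$ of at most $N/2$ vertices.
\end{enumerate}
Then $D$ has a Hamiltonian decomposition.
\end{prop}

The proof occupies this section. We assume throughout that $\lambda$ is large,
and $o(1)$ refers to $\lambda\to\infty$. Put
$$J:=2gb,\qquad r_j:=\lambda^{2j+2},\qquad r:=r_{J+1},\qquad
T:=\lceil e^{4\lambda}\rceil,$$
and take $C$ large enough that $H\geq2r^4$. Two cells are adjacent if they
share a vertex; this defines a distance between cells, in a graph of degree at
most $2b$. A \df{ball} consists of the cells within distance $r$ of a given
cell.

A \df{coloring} of $D$ is a choice of state for every cell, so each color forms
a cycle cover. A \df{prescription} is an assignment of colors to some edges
that extends to a coloring. A cell is \df{free} if it has no prescribed edge,
and \df{crowded} if it has more than one. In a uniformly random extension the
cells are independent. Let $Q_c(e)$ be the probability that $e$ receives color
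$c$. These weights are doubly stochastic: they sum to $1$ over the edges
leaving any vertex, and over those entering it. So they define a random walk
that can be run forwards or backwards. They equal $1/g$ in free cells. By
Lemma~\ref{force}, $Q_c(e)\leq\theta$ unless $e$ is prescribed color $c$ or
lies in a crowded cell.

\begin{lemma}\label{spread}
Let $w_1,\ldots,w_t$ be doubly stochastic edge weightings, where $t\leq H$, and
give a walk $e_1,\ldots,e_t$ the weight $\prod_i w_i(e_i)$. For any vertices
$u,v$, the walks from $u$ to $v$ in which at most $h$ of the factors exceed
$\theta$ have total weight at most $\theta^{\lfloor t/\lambda\rfloor-h}$.
\end{lemma}

\begin{proof}
Generate a walk backwards from $v$ using $w_t,\ldots,w_1$, except that at a
decisive vertex we take the unique edge compatible with starting at $u$
(stopping if there is none). A given walk from $u$ to $v$ appears with
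probability equal to the product of its factors at edges whose heads are not
decisive. These probabilities sum to at most $1$. By (b), the product of the
remaining factors is at most $\theta^{\lfloor t/\lambda\rfloor-h}$.
\end{proof}

In particular, taking uniform weights and $t=r^4$ and summing over $v$ gives
$N\geq e^{r^3}$.

We next describe a random walk between two given vertices. A \df{leg} is a walk
with uniformly random steps whose length is an independent Binomial$(T,1/2)$
variable. For all $u,v$,
\begin{equation}\label{mix}
\frac1{2N}\leq\Prob(\text{a leg from $u$ ends at $v$})\leq\frac2N.
\end{equation}
Indeed, let $P$ be the transition matrix of one uniform step, so that a leg has
matrix $((I+P)/2)^T$. By (c) and Cheeger's inequality \cite{lp} for the
underlying undirected multigraph, a unit vector $f$ of mean zero satisfies
$\langle f,Pf\rangle\leq1-e^{-2\lambda}/(8g^2)$. Therefore
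$$\|(f+Pf)/2\|_2^2\leq\bigl(1+\langle f,Pf\rangle\bigr)/2
\leq1-e^{-2\lambda}/(16g^2),$$
and \eqref{mix} follows since $\log N\leq e^\lambda$.

Fix a prescription and a color $c$. A \df{bridge} from $u$ to $v$ is formed as
follows. Run the $Q_c$-walk forwards from $u$, and independently backwards from
$v$, for specified numbers of steps. Call these two walks \df{stubs}. Join
their other ends by three consecutive legs, conditioned to have those ends. For
comparison, let $\xi$ be the forward stub continued by $2T$ uniform steps, and
let $\xi'$ be the backward stub continued backwards by $2T$ uniform steps, with
no conditioning.

Suppose that certain steps and pairs of steps are declared \df{faulty},
according to the edges they use and whether they belong to stubs. Then
\begin{equation}\label{compare}
\Prob(\text{the bridge has a fault})\leq12\,\Prob(\xi\cup\xi'\text{ has a fault}).
\end{equation}
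To see this, note that any fault survives the deletion of one of the three
legs. Summing over the deleted leg contributes a factor at most $2/N$, by
\eqref{mix}, and the conditioning contributes at most $2N$. So the law of what
remains is at most $4$ times the law of a pair of random initial segments of
$\xi$ and $\xi'$.

Call a stub \df{clean} if it uses no edge that is prescribed color $c$. Suppose
that the stub of $\xi$ has length $r_j$, where $1\leq j\leq J+1$, and that no
walk of this length from $u$ meets more than $2\lambda^{2j}$ crowded cells. By
Lemma~\ref{spread} and (a), for $t\geq r_j$ and any vertex $x$,
\begin{equation}\label{point}
\Prob\bigl(\text{clean stub, }\xi\text{ is at $x$ at time $t$}\bigm|
\text{first $t-r_j$ steps}\bigr)
\leq\theta^{\lambda^{2j}(\lambda-2)}\leq e^{-\lambda^2}.
\end{equation}
The conditioning confines step $t+1$ to one ball. Hence, if $\mathcal Y$ is a
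set of cells having $O(T)$ members in each ball, then
\begin{equation}\label{avoid}
\Prob(\text{clean stub, some later step of $\xi$ lies in }\mathcal Y)
=O(T^2)e^{-\lambda^2}=o(1).
\end{equation}
Since Lemma~\ref{spread} fixes both ends of the walk, the corresponding
statements hold for $\xi'$.

We can now plant $R:=\lceil Ne^{-r^2}\rceil$ copies of the switchboard of
Lemma~\ref{board}.

\begin{lemma}\label{plant}
There exist cells $X_1,\ldots,X_{qR}$, called \df{junctions}, at mutual
distances greater than $4r$, and a prescription with the following properties.
\begin{enumerate}
\item[(i)] The prescribed edges form monochromatic paths, called \df{wires},
each running from a head of some $X_i$ to a tail of $X_{i+1}$ and using no edge
of a junction.
\item[(ii)] Divide the junctions into $R$ consecutive blocks of size $q$. Within
each block, the wires of color $c$ realize the bijections $\psi_{i,c}$ of the
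switchboard. Between consecutive blocks there is one wire of each color.
\item[(iii)] Every ball contains $O(T)$ cells that are not free, and at most
$2r/\lambda^2$ crowded cells.
\end{enumerate}
\end{lemma}

We first note a consequence of (i), which will also hold at every point of the
construction:
\begin{equation}\label{clean}
\begin{gathered}
\text{a forward stub of length at most $r$ is clean if it starts at}\\
\text{a head of a junction where no wire of color $c$ starts.}
\end{gathered}
\end{equation}
Indeed, the stub uses no edge of a junction, by (a) and the spacing of the
junctions. So it does not visit the first vertex of a wire of color $c$. It
does not start at a later vertex of such a wire, and it can reach one only
along the wire, whose edges have $Q_c=1$. The same applies to backward stubs
from tails of junctions.

\begin{proof}[Proof of Lemma~\ref{plant}]
Choose $X_1$ arbitrarily. At stage $i=1,2,\ldots$ we choose $X_{i+1}$, and then
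the wires from $X_i$ to $X_{i+1}$. There are at most $gb$ of these, and each
will be a bridge, of length $O(T)$. Let $Z_i$ be the set of cells within
distance $4r$ of $X_1,\ldots,X_{i+1}$ or of a cell used by a wire of stages
$1,\ldots,i$. Put $Z_{-1}=\emptyset$. Then $|Z_i|\leq e^{O(r)}R$.

Call a cell $X$ \df{safe} for $Z$ if, from every vertex of every cell within
distance $r$ of $X$, a walk of $2T$ uniform steps (forwards or backwards) uses
a cell of $Z$ with probability at most $1/100$. This implies that no cell
within distance $r$ of $X$ is in $Z$. The uniform distribution is stationary,
so by Markov's inequality the required bound fails at only $O(T|Z|)$ vertices.
Hence at most $e^{O(r)}R<N/b$ cells are unsafe for $Z_{i-1}$, and we choose
$X_{i+1}$ to be a safe one. Both $X_i$ and $X_{i+1}$ are then safe for
$Z_{i-2}$.

We add the wires one at a time, maintaining two conditions: wires of stage $i$
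avoid $Z_{i-2}$, and every crowded cell contains an edge of the stub of some
wire. The first ensures that a ball meets wires of at most two stages, and so
contains $O(T)$ cells that are not free. At most $J$ stubs are ever attached to
one junction, and we give the $j$th of them length $r_j$. No ball meets stubs
of two different junctions. So the $j$th stub can meet at most
$r_1+\cdots+r_{j-1}\leq2\lambda^{2j}$ cells that are already crowded, and at
the end we have (iii).

Suppose that the next wire is to have color $c$ and run from $u$ to $v$. Take a
bridge with the stub lengths just specified. Both stubs are clean by
\eqref{clean}, and they avoid $Z_{i-2}$ by safety. Declare the following to be
faults: a step outside the stubs that lies in $Z_{i-2}$; a step outside the
stubs that lies in $X_i$, in $X_{i+1}$ or in a cell that is not free; and two
steps in the same cell.

For $\xi\cup\xi'$, the first kind has probability at most $2/100$ by safety,
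and the second has probability $o(1)$ by \eqref{avoid}. For the third, we claim
that two given steps share a cell with probability at most $be^{-\lambda^2}$.
If both belong to $\xi$, or both to $\xi'$, then by (a) we may assume that they
are at least $H$ apart, and we apply \eqref{point} to the one generated later.
If there is one from each, we may assume that they are not both in stubs, since
the junctions are far apart. We then use \eqref{point} and the independence of
$\xi$ and $\xi'$. This proves the claim, and there are only $O(T^2)$ pairs.

By \eqref{compare}, the bridge has a fault with probability at most
$0.24+o(1)$. Choose one without faults. Its edges lie in distinct cells and all
have $Q_c>0$, so we may prescribe color $c$ for all of them. Outside its stubs
it uses only cells that were free, so both conditions are maintained.
\end{proof}

\begin{lemma}\label{catch}
The prescription of Lemma~\ref{plant} extends to a coloring in which every
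monochromatic cycle uses an edge of a junction.
\end{lemma}

\begin{proof}
Let $W_c$ consist of the edges of the junctions and of the wires of color $c$.
Since wires lead to junctions, it suffices to make every cycle of color $c$
meet $W_c$.

We first show that the $Q_c$-walk from any vertex $u$ meets $W_c$ within $4T$
steps with probability at least $e^{-r^2}/4$. We may assume that it does so
within $r$ steps with probability less than $1/100$. Let $v$ be a tail of a
junction at which no wire of color $c$ ends; there is one in every block.
Consider the bridge from $u$ to $v$ with stubs of length $r$. By (iii) we may
apply \eqref{avoid} with $j=J+1$. Together with \eqref{compare} and
\eqref{clean}, this shows that the legs use only free cells with probability at
least $1-12(1/100+o(1))\geq1/2$. In free cells the $Q_c$-walk takes uniform
steps. By \eqref{mix}, the $Q_c$-walk from $u$, run for
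$2r+\text{Binomial}(3T,1/2)$ steps, therefore ends at $v$ with probability at
least $1/(4N)$. Its next step is then in a junction. Summing over $R$ choices
of $v$ proves the assertion.

Let $L:=\lceil e^{3r^2}\rceil$. It follows that the $Q_c$-walk avoids $W_c$ for
$L$ steps with probability at most
$(1-e^{-r^2}/4)^{\lfloor L/(4T)\rfloor}\leq e^{-r^3}$.

Now take a uniformly random extension of the prescription, and follow color $c$
for $L$ steps from $u$. We claim that this walk avoids $W_c$ with probability
at most
$$\varepsilon:=2bL^2e^{-r^3}.$$
A walk whose steps lie in distinct cells is followed with probability equal to
its $Q_c$-weight, so such walks contribute at most $e^{-r^3}$. Otherwise, let
step $t'$ be the first to lie in the same cell as an earlier step $t$. By (a),
$t'-t>r^4$. The $r^4$ steps preceding step $t'$ must avoid $W_c$ and end at one
of $b$ vertices determined by the steps before them. By (iii) they meet at most
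$2r^4/\lambda^2$ crowded cells, so Lemma~\ref{spread} bounds their total weight
by $be^{-r^3}$. Summing over $t,t'$ proves the claim. All of these arguments
apply equally to walks run backwards.

For each color $c$ and each walk of length $2L$ that avoids $W_c$, consider the
bad event that all its edges have color $c$. Fix $c$, an index $i$, and the
tail $x$ of the $i$th edge. The corresponding bad events are disjoint, and
their walks extend at least $L$ steps from $x$ in a direction determined by
$i$. So their probabilities sum to at most $\varepsilon$. Hence the bad events
involving a given cell have total probability at most $2gbL\varepsilon$, and
those sharing a cell with a given bad event have total probability at most
$4gbL^2\varepsilon<1/4$. The cells are independent, so by the asymmetric
Lov\'asz local lemma \cite{as} (with each event weighted by twice its
probability) some extension avoids all bad events. A cycle of color $c$
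disjoint from $W_c$, traversed repeatedly if necessary, would give a bad event.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{general}]
Take the coloring of Lemma~\ref{catch} and erase the colors in the junctions.
What remains of color $c$ is a set of disjoint paths from heads to tails of
junctions, covering all vertices. Apart from the wires within blocks, each path
runs from the last junction of a block to the first junction of a block.
Regard these paths as the edges of a directed multigraph on the $R$ blocks. All
its in- and out-degrees are $b$, and it is connected by (ii), so it has an
Euler tour. At each block the tour specifies a bijection from incoming to
outgoing paths. Since each block is a switchboard, we can choose the states of
its junctions to realize these bijections for all colors at once. Every color
is then a Hamiltonian cycle.
\end{proof}

\section{The Hamiltonian decomposition}\label{decomp}

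The edges of a single band will not in general satisfy
Proposition~\ref{general}: small labels give short cycles, and only label $n$
moves the last entry. We therefore let the band vary from vertex to vertex.

Let $n$ be large and odd. Divide the $m$ labels in Theorem~\ref{main} into
bands $K_1,\ldots,K_p$, in increasing order, where $K_p$ has size $3$, $4$ or
$5$ and the others have size $3$. Call a band \df{lower} if its least label is
less than $0.45n$, and \df{upper} otherwise. The \df{partner} of a lower band
$K_j$ is $K_{j+\lfloor n/12\rfloor}$. Its least label lies between $n/2-3$ and
$0.95n$, so it is an upper band other than $K_p$. Fix a prime $\nu$ with
$n<\nu<3n/2$. A vertex $\pi$ has \df{type} $j$ if the sequence
$\pi(1),\pi(2),\pi(3)$ is monotone, the sequence $\pi(1),\ldots,\pi(4)$ is not,
and
$$\pi(1)+\pi(2)+\pi(3)+\pi(4)\equiv j\pmod\nu.$$

We allocate the edges leaving $\pi$ to spanning subgraphs $D_1,\ldots,D_p$.
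Start by giving the labels $K_j$ to $D_j$ for every $j$, and then make the
following changes in order.
\begin{enumerate}
\item[1.] If $\pi(1)<\pi(2)$, each lower band changes places with its partner.
\item[2.] If $\pi$ has type $j$, where $K_j$ is upper and $j<p$, then the current
owner of $K_j$ instead receives $\{n-4,n-2,n\}$, and for each $i>j$ the current
owner of $K_i$ instead receives $K_i-6$.
\end{enumerate}

Fix one of these subgraphs, $D$. At each vertex it owns one band, of a fixed
size $g$. The owner of a label in a lower band depends only on the first two
entries of the tail, and the owner of any other label depends only on the first
four. These entries lie outside the relevant window, so $D$ is a union of cells.
Moreover, the labels entering a vertex $v$ are allocated exactly like those
leaving a vertex that begins $v(2),\ldots,v(5)$, so $v$ is a head of exactly
one of these cells. Thus $D$ is built from $g$-cells.

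Let $K_j$ be the upper band that $D$ can own after the first change (its own
band or the partner), and let $k\geq0.45n$ be the least label of $K_j$. Call a
vertex \df{lower} if $D$ owns a lower band there, \df{exceptional} if the band
of $D$ is affected by the second change, and a \df{home} vertex otherwise. So
$D$ owns $K_j$ at home vertices, and $K_j-6$ or $\{n-4,n-2,n\}$ at exceptional
vertices. Its labels are less than $k$ at lower vertices, and at least $0.45n$
elsewhere.

\begin{lemma}\label{rhythm}
Along a walk in $D$ all of whose vertices are lower, the first entries are
strictly monotone. Every predecessor in $D$ of an exceptional vertex is a home
vertex.
\end{lemma}

\begin{proof}
An edge from $u$ to $v$ has $(u(1),u(2))=(v(2),v(3))$. Whether a vertex is lower
depends only on the order of its first two entries, and at most one of the two
orders is lower. This gives the first claim. If $v$ is exceptional then
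$v(1),v(2),v(3)$ is monotone, so $u$, like $v$, is not lower. Hence
$(u(1),u(2),u(3))=(v(2),v(3),v(4))$. This is not monotone, so $u$ has no type.
\end{proof}

The next lemma adapts the usual argument that deduces expansion of a Cayley
graph from its diameter; see e.g.\ \cite{bs}.

\begin{lemma}\label{expand}
At least $n^{-O(1)}|U|$ edges of $D$ leave any set $U\subset A_n$ with
$|U|\leq|A_n|/2$.
\end{lemma}

\begin{proof}
Let $\partial$ be the number of edges leaving $U$, which equals the number
entering it. For a permutation $f$ of the vertex set, let $\|f\|$ be the number
of vertices $v$ such that exactly one of $v,f(v)$ lies in $U$. Call $f$
\df{cheap} if $\|f\|\leq n^{O(1)}\partial$. (All implied constants are
absolute.) Cycle covers of $D$ and their inverses are cheap, and $D$ is a union
of $g$ cycle covers. A composition of $n^{O(1)}$ cheap permutations is cheap. So
is a permutation that agrees at each vertex with some member of a list of
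$n^{O(1)}$ cheap permutations. We identify $\sigma\in A_n$ with the map
$v\mapsto v\sigma$. The average of $\|\sigma\|$ over $A_n$ is
$2|U|(1-|U|/|A_n|)\geq|U|$, so it suffices to show that every $\sigma$ is cheap.

\emph{Step 1: the group $M$ of even permutations of positions $5,\ldots,k+2$.}
Each element of $M$ is a product of $O(n^2)$ $3$-cycles on consecutive positions
in this range, so consider such a $3$-cycle $\rho$. For each $i$, let $F_i$ be
the cycle cover that uses the largest label in each cell, unless that label lies
in $\{i,i+1,i+2\}$, in which case it uses the smallest. These two labels differ
by at least $4$, so $F_i$ never uses a label in $\{i,i+1,i+2\}$.

We move two vertices together, starting from $v$ and $v\rho$. They will always
differ by a $3$-cycle on some positions $i,i+1,i+2$, where initially
$5\leq i\leq k$. In particular $D$ owns the same band at both. If these
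positions lie in its window, stop. Otherwise apply $F_i$ to both vertices.
Either the label exceeds $i+2$, and $i$ increases by $1$, or it is less than
$i$, and $i$ is unchanged.

By Lemma~\ref{rhythm}, a run of vertices that are not home vertices has length
at most $n+1$ and includes at most one exceptional vertex. While $i<k$, each
step from a home vertex increases $i$. Once $i\geq k$, steps from lower
vertices do not change $i$. So the process stops within $O(n^2)$ steps, at the
latest at a home vertex with $i\in\{k,k+1\}$. The two vertices are then tails
of one cell, and so are joined by an undirected path of bounded length.

Thus $v\rho=f^{-1}f'f(v)$, where $f$ is the composition of the covers applied,
and $f'$ belongs to a bounded list of cheap permutations. Since $D$ uses at most
four bands, $F_i$ is the same cover for all but at most $12$ values of $i$.
Since $i$ never decreases, $f$ is a product of at most $25$ powers of these
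covers, with exponents $O(n^2)$. There are therefore $n^{O(1)}$ possibilities
for $f$ as $v$ varies, and $\rho$ is cheap.

\emph{Step 2: the group $A_{k+2}$.} At any vertex that is not an exceptional
vertex of type $j$, the graph $D$ owns a label in $[5,k]$. From such a vertex we
can bring any chosen symbol from positions $5,\ldots,k+2$ to the front, using at
most one $3$-cycle in $M$ and one edge. Positions beyond $k+2$ are undisturbed.

Fix $\kappa\in A_{k+2}$ and start from $v$ and $v\kappa$. If either is
exceptional, move it backwards along the edge labelled $k$ to a home vertex, as
Lemma~\ref{rhythm} allows. Now bring the same four symbols to the front of both
vertices, one at a time. We choose them from among the symbols in positions
$5,\ldots,k+2$ of both, in such a way that type $j$ never arises. Since $\nu>n$,
this last condition excludes at most two symbols at each choice. The resulting
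vertices differ by an element of $M$, which is determined by $\kappa$ and by the
labels and $3$-cycles used. There are $n^{O(1)}$ possibilities for all of these,
so $\kappa$ is cheap.

\emph{Step 3: the whole group.} We claim that for every $v$ there is a
$\kappa\in A_{k+1}$, moving at most $10$ positions, such that $D$ owns label $n$
at $v\kappa$. If $j=p$, simply make the first four entries increasing. Otherwise
we use the theorem of Dias da Silva and Hamidoune \cite{dh}: for
$Y\subseteq\mathbb Z/\nu\mathbb Z$, the sums of four distinct elements of $Y$
take at least $\min(\nu,4|Y|-15)$ values. It shows that some four of the first
$k+1$ entries of $v$ have sum $j$ modulo $\nu$. Call them $w<x<y<z$. A vertex
beginning with $x,y,z,w$ or with $y,x,w,z$ has type $j$, and at least one of
these is not lower. In either case, a transposition of two further entries
corrects the parity if necessary. This proves the claim.

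Now $v\tau_n=(v\kappa)\tau_n\kappa'$, where
$\kappa'=\tau_n^{-1}\kappa^{-1}\tau_n\in A_{k+2}$. There are $n^{O(1)}$
possibilities for $\kappa$, so $\tau_n$ is cheap. Every $3$-cycle on consecutive
positions is conjugate to an element of $M$ by a power of $\tau_n$, and every
element of $A_n$ is a product of $O(n^2)$ such $3$-cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to apply Proposition~\ref{general} to each subgraph $D$. Let
$s:=\lceil e^{\sqrt{\log n}}\rceil$. If $D$ uses a lower band whose least label
is at most $s$, call the edges of that band \df{short}, and put $a:=s+4$ and
$H:=\lfloor n/4\rfloor$. Otherwise no edge is short, and we put $a:=0$ and
$H:=s-1$. Call all other edges \df{long}. In both cases short edges have labels
at most $a$, and long edges have labels at least $a+H+2$. Put
$\lambda:=a+\lceil\log^2n\rceil$. Then $\lambda\geq C$ and $H\geq\lambda^C$ for
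large $n$, and (c) holds by Lemma~\ref{expand}.

For (a), suppose that a walk of length at most $H$ has two steps in one cell,
with tails $u$ and then $v$. Positions $1$ and $a+1$ lie in no window, so
$u(1)=v(1)$ and $u(a+1)=v(a+1)$. If all edges from $u$ to $v$ are short, then
all these vertices are lower (including $v$, since $u$ is), and
Lemma~\ref{rhythm} contradicts the first equality. Otherwise the second equality
fails, since the symbol $u(a+1)$ is moved one place right by each long edge and
is not moved by short edges.

For (b), the tails of $a+1$ consecutive short edges would have distinct first
entries by Lemma~\ref{rhythm}, all drawn from the same $a$ symbols. So every walk
of length $\lambda$ contains a long edge. We show that the head $v$ of a long
edge is decisive. The predecessors $v\tau_l^{-1}$ of $v$ all have $l>H$. They
therefore agree in their first $H$ positions, and are distinguished by the order
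of their remaining entries. If one of them is reached from $u$ in fewer than $H$
steps, then none of these remaining entries has been brought to the front, so
they are in the same relative order as in $u$. Hence $u$ determines the
predecessor, as required.
\end{proof}

\section{Small size}\label{small}

The graph $\A_3$ is a single cycle, and $\A_5$ has no Hamiltonian cycle. We
conjecture that $\A_n$ has a Hamiltonian decomposition for every odd $n\geq7$,
which is the full range of Holroyd's theorem. Theorem~\ref{main} leaves finitely
many cases of this open. Our $n_0$ is effective but very large, and we have not
estimated it. There is no parity obstruction in the remaining cases. Indeed,
Lemma~\ref{signs} lets us change the signs of any two, or all three, of the
covers with three consecutive labels. Applying it in edge-disjoint cells gives,
for every odd $n\geq7$, a partition of $\A_n$ into cycle covers that are all
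odd.

\end{document}
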